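\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Good}{{\mathcal G}_n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Eigenstate thermalization for almost all binary fields]
{Matrix elements for the kicked Ising chain: Eigenstate thermalization for almost all binary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the self-dual kicked Ising chain of $n$ spins, in a longitudinal field which takes the value $0$ or $\pi/4$ at each site. We prove that for all but a vanishing proportion of these fields, the eigenstate thermalization hypothesis holds with the predicted exponent and with no exceptional eigenstates: every matrix element of a traceless local observable, diagonal or not, is at most $2^{-n/2+o(n)}$. For the same fields we find the mean square of the matrix elements in exponentially short spectral windows, and show that every eigenstate has nearly maximal entanglement across every cut and that every initial state thermalizes.
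\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The usual explanation of why an isolated quantum many-body system comes to equilibrium is the ``eigenstate thermalization hypothesis'' (ETH) of Deutsch \cite{De} and Srednicki \cite{Sr}. For a periodically driven system without conservation laws, equilibrium means infinite temperature. The hypothesis then says that the matrix elements of a local observable $O$ between eigenstates of the propagator have the form
\begin{equation}\label{ansatz}
\ip{O\varphi_i}{\varphi_j}=\overline O\,\delta_{ij}+D^{-1/2}R_{ij},
\qquad \overline O:=\frac{\tr O}{D},
\end{equation}
where $D$ is the dimension of the state space and the $R_{ij}$ are of order one. A precise version asks that $\max_{i,j}|R_{ij}|\leq D^{o(1)}$. This is the many-body counterpart of quantum unique ergodicity with the optimal rate.

In this form ETH was proved for Wigner matrices by Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES}, but these have no spatial structure. For systems with local interactions there is numerical evidence \cite{KIH, FP}, and a field-theoretic derivation at a physical level of rigor \cite{LG}. There are also proofs of ``weak'' versions, which allow exceptional eigenstates and do not give the rate, see e.g.\ \cite{Mo}.

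Recently Ippoliti and Long \cite{IL} constructed circuits of local gates for which \eqref{ansatz} can be proved, apart from two eigenstates. Their circuits implement linear feedback shift registers of maximal period. Tsuji \cite{Ts} has since obtained ETH in its strong form, without exceptional eigenstates, for Clifford circuits which act as Singer cycles. In both cases the gates are chosen so that the circuit as a whole satisfies an arithmetic maximality condition.

The hypothesis, however, is meant to describe \emph{typical} systems. In this paper we prove it, with the exponent of \eqref{ansatz}, for almost all realizations of a standard spin chain with independent random fields. As far as we know, this is the first such result for a disordered model with nearest neighbor interactions and fixed local dimension.

\subsection{The kicked Ising chain}
The state space of $n\geq 2$ spins is $\HH=(\C^2)^{\otimes n}$, of dimension $D=2^n$. Let $X_j,Z_j$ be the Pauli matrices acting on the $j$-th spin. Given $h\in\{0,1\}^n$, the propagator is
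\begin{equation}\label{def U}
U=\exp\Big(-\frac{i\pi}4\sum_{j=1}^n X_j\Big)
\exp\Big(-\frac{i\pi}4\sum_{j=1}^{n-1}Z_jZ_{j+1}-\frac{i\pi}4\sum_{j=1}^n h_jZ_j\Big).
\end{equation}
This is the kicked Ising chain at its self-dual point, with open ends. With continuously distributed fields it is a basic model of many-body quantum chaos \cite{BKP}. For our binary fields $U$ is a Clifford operator: conjugation by $U$ permutes the Pauli strings, that is the tensor products of Pauli matrices, up to phases.

We say that an operator is \emph{$k$-local} if it acts on a set of at most $k$ sites, and this set has diameter at most $n/2$. The sites need not be adjacent. We write $\|O\|$ for the operator norm, and set
$$
K:=\exp\big((\log n)^{22}\big)=D^{o(1)}\;.
$$
We have not tried to optimize the exponent $22$.

\subsection{Results}
Our main result is the following.

\begin{thm}\label{main thm}
There is a set $\Good\subset\{0,1\}^n$, containing all but a proportion $O(1/\log n)$ of the fields, with the following property. If $h\in\Good$, then for any unit eigenvectors $\varphi,\varphi'$ of $U$, any $k\geq1$ and any $k$-local operator $O$,
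\begin{equation}\label{main bound}
\big|\ip{O\varphi}{\varphi'}-\overline O\ip{\varphi}{\varphi'}\big|
\leq \frac{K^k}{\sqrt D}\,\|O\|\;.
\end{equation}
\end{thm}

The spectrum may be degenerate, and the theorem applies to every choice of eigenvectors. Some fields do have to be excluded. For $h=0$ the chain is a free fermion model with only $O(n)$ distinct eigenvalues, so $Z_1$ has a matrix element of size $\gg n^{-1/2}$.

The exponent $1/2$ is best possible, since for a Pauli string the squared moduli of the matrix elements in any row add up to $1$. In fact the normalization in \eqref{ansatz} is the right one in every part of the spectrum:

\begin{thm}\label{thm windows}
Let $h\in\Good$, and let $\varphi_j$ be an orthonormal basis with $U\varphi_j=e^{2\pi i\theta_j}\varphi_j$. Let $W$ be a $k$-local Pauli string other than the identity, with $k\leq\sqrt n$. Then for all arcs $I,I'\subset\R/\Z$,
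\begin{align*}
\frac1D\#\{j:\theta_j\in I\}&=|I|+O(KD^{-1/2})\;,\\
\frac1{D^2}\sum_{\theta_i\in I,\ \theta_j\in I'}D\,|\ip{W\varphi_i}{\varphi_j}|^2&=|I||I'|+O(KD^{-1/2})\;.
\end{align*}
\end{thm}

Thus for $O=W$ the $R_{ij}$ have mean square $1+o(1)$ in any pair of windows of length at least $D^{-1/4+\delta}$, for fixed $\delta>0$.

Eigenstates are also expected to look thermal on macroscopic subsystems, up to half of the system \cite{GG}. We confirm this for initial segments of the chain.

\begin{thm}\label{thm entropy}
Let $h\in\Good$ and $1\leq k\leq n$. If $O$ acts on the sites $1,\dots,k$, then \eqref{main bound} holds with $2^kK$ in place of $K^k$. The entanglement entropy of any eigenvector between these sites and the rest of the chain is at least
$$
\min(k,n-k)\log2-(\log n)^{22}\;.
$$
\end{thm}

Thermalization is usually deduced from ETH by assuming that the differences of the eigenphases are distinct. That assumption fails here, but the conclusion holds.

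\begin{thm}\label{thm relax}
Let $h\in\Good$. For every unit vector $\varphi\in\HH$ and every $k$-local operator $O$,
$$
\limsup_{N\to\infty}\frac1N\sum_{s=1}^N\big|\ip{OU^s\varphi}{U^s\varphi}-\overline O\big|
\leq\frac{K^k}{D^{1/4}}\,\|O\|\;.
$$
\end{thm}

Our proofs depend on $U$ being a Clifford operator. They say nothing about continuously distributed fields or time-independent Hamiltonians, and we make no claim on the distribution of the $R_{ij}$ beyond Theorem~\ref{thm windows}.

\subsection{About the proof}
We treat the chain as a quantum cat map over the ring $\FF_2[x]$. The role of the inverse Planck constant is played by the characteristic polynomial $f$ of a tridiagonal matrix built from the field. The factorization of $f$ splits $\HH$ into a tensor product, and all but one of the factors carry a cyclic group of symmetries, analogous to the Hecke operators of Kurlberg and Rudnick \cite{KR1}.

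On each such factor the matrix elements are exponential sums. For cat maps of odd prime level, the diagonal ones were bounded by Gurevich and Hadani \cite{GH}. Kurlberg, Rosenzweig and Rudnick \cite{KRR} used a formula of Kelmer \cite{Ke} to write the trace of a translation times a propagator as a single phase, and derived the same bound from Weil's work. We use a characteristic two form of that trace formula, together with a change of variables which also handles the off-diagonal elements.

If the chain acts as a Singer cycle there is only one factor and the spectrum is simple, so nothing more is needed. But then $f$ is irreducible, which happens for a proportion at most $2/n$ of the fields. For a typical field there are two new difficulties. The eigenvalues of $U$ can have large multiplicity, and a local observable can be degenerate on some of the tensor factors.

To control the multiplicities we show that the period of the chain is almost maximal. The analogue for cat maps is a theorem of Kurlberg \cite{Ku}, proved under GRH for almost all integers. Here $f$ is not uniformly distributed, and the obvious comparison with a uniform polynomial loses a power of $n$. That is too much, because the degrees of two prime factors of a uniform polynomial have a large common divisor with a probability that is only polynomially small. We reduce the loss to a power of $\log n$ by using a quadratic congruence which $f$ satisfies at each of its small prime factors, and averaging it over one large prime factor. The second difficulty is handled by using the fields at the far end of the chain, away from the observable.

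\section{Prerequisites on the chain and its symmetries}

\subsection{The action on Pauli strings}\label{sec module}
For $v=(a,b)\in V:=\FF_2^n\times\FF_2^n$ let $W(v)=\prod_jZ_j^{a_j}X_j^{b_j}$. These operators are an orthonormal basis for the inner product $\tr(O_1^*O_2)/D$. They multiply according to addition in $V$, up to sign, and
$$
W(v)W(v')=(-1)^{[v,v']}W(v')W(v),\qquad [v,v']:=a\cdot b'+b\cdot a'\;.
$$

If $W$ is a self-adjoint Pauli string, then conjugation by $e^{-i\pi W/4}$ fixes the strings that commute with $W$ and multiplies the others by $W$, up to a phase. Hence $UW(v)U^{-1}$ is a multiple of $W(Av)$, where
$$
A(a,b)=(a+Jb,\ a+b+Jb)\;.
$$
Here $J$ is the tridiagonal matrix over $\FF_2$ with ones next to the diagonal, and with diagonal entries
$$
\eta_j=h_j\quad(1<j<n),\qquad \eta_1=h_1+1,\qquad \eta_n=h_n+1\;.
$$
The map $A$ preserves the form $[\ ,\ ]$, and $A+A^{-1}$ acts as $J$ on both $a$ and $b$.

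Let $\Lambda=\FF_2[t,t^{-1}]$ and $x=t+t^{-1}$, so that $\Lambda=\FF_2[x]\oplus t\,\FF_2[x]$. Denote by $v\mapsto\bar v$ the involution $t\mapsto t^{-1}$. We make $V$ a $\Lambda$-module by letting $t$ act as $A$. Define the \emph{continuants} $P_j\in\FF_2[x]$ by
\begin{equation}\label{recursion}
P_{-1}=0,\qquad P_0=1,\qquad P_j=(x+\eta_j)P_{j-1}+P_{j-2}\;,
\end{equation}
and set
$$
f:=P_n=\det(x+J)\;.
$$
The polynomials $P_j,P_{j-1}$ are coprime, of degrees $j,j-1$, and they determine $\eta_1,\dots,\eta_j$ by Euclid's algorithm.

Let $z_j\in V$ be the label of $Z_j$. The labels of the Pauli matrices at site $j$ are spanned by $z_j$ and $tz_j$. From the form of $J$ we have $z_j=P_{j-1}z_1$ and $fz_1=0$. So $z_1$ generates $V$, and on comparing dimensions we may identify
$$
V=\Lambda/f\Lambda,\qquad z_j=P_{j-1}\;.
$$
The strings acting on a given set of sites then have the labels
\begin{equation}\label{local labels}
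v=\sum_jc_jP_{j-1},\qquad c_j\in\{0,1,t,1+t\},
\end{equation}
with $j$ running over that set. Since $t$ preserves the symplectic form,
\begin{equation}\label{form}
[v,w]=[v\bar w,1]\;.
\end{equation}
Moreover $[u,1]=0$ for $u\in\FF_2[x]$, because the $Z_j$ commute.

\subsection{Splitting the state space}
By a \emph{prime} we mean an irreducible polynomial in $\FF_2[x]$, and we write $|d|=2^{\deg d}$. Factor
$$
f=f_0\,p_1\cdots p_r\;,
$$
where $p_1,\dots,p_r$ are the primes of degree at least $2$ which divide $f$ exactly once. Put $q_0=|f_0|$ and $q_i=|p_i|\geq4$, so that $D=q_0q_1\cdots q_r$. By the Chinese Remainder Theorem,
$$
V=E_0\oplus E_1\oplus\dots\oplus E_r,\qquad E_0=\Lambda/f_0\Lambda,\quad E_i=\Lambda/p_i\Lambda\;.
$$
The summands are invariant under $t$. By \eqref{form} they are mutually orthogonal, hence nondegenerate. So the strings with labels in $E_i$ span a full algebra of $q_i\times q_i$ matrices, these algebras commute, and $U$ normalizes each of them. Therefore
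$$
\HH=\HH_0\otimes\dots\otimes\HH_r,\qquad U=U_0\otimes\dots\otimes U_r,\qquad\dim\HH_i=q_i\;,
$$
and up to a phase $W(v)=W_0(v_0)\otimes\dots\otimes W_r(v_r)$, where $v_i$ is the component of $v$ in $E_i$ and $W_i$ is a projective unitary representation of $E_i$ on $\HH_i$.

\subsection{The Weil representation}\label{sec weil}
Fix $i\geq1$, and omit it from the notation for the rest of this section. Let $F=\FF_2[x]/(p)$, a field with $q$ elements. Since $x\neq0$ in $F$, the algebra $E=F[t]/(t^2+xt+1)$ is either $F\times F$ or a quadratic field extension of $F$. Set $\epsilon=1$ in the first (``split'') case and $\epsilon=-1$ in the second (``inert'') case. The group
$$
T=\{g\in E:g\bar g=1\}
$$
is cyclic of order $q-\epsilon$ and contains $t\neq1$. If $1\neq g\in T$ then $1+g$ is invertible.

The trace $\Tr u=u+\bar u$ maps $E$ onto $F$, with kernel $F$. So by \eqref{form} and the sentence following it,
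$$
(-1)^{[v,w]}=\psi(\Tr(v\bar w)),\qquad v,w\in E,
$$
for some additive character $\psi$ of $F$, which is nontrivial because the form is nondegenerate. Choose $c\in E$ with $\Tr c=1$ and put
$$
\beta(v,w)=\psi(\Tr(cv\bar w))\in\{\pm1\}\;.
$$
Then $\beta$ is a $T$-invariant bicharacter, and $\beta(v,w)\beta(w,v)=(-1)^{[v,w]}$. The multiplier of a projective representation of a finite abelian group is determined up to a coboundary by the commutators. So we may adjust the phases of the $W(v)$ to get
\begin{equation}\label{weyl}
W(v)W(w)=\beta(v,w)W(v+w)\;.
\end{equation}

Now $UW(v)U^{-1}=\xi(v)W(tv)$, where $\xi$ is a character of $E$ by \eqref{weyl}. Multiplying $W(v)$ by a character $\zeta(v)$ preserves \eqref{weyl} and replaces $\xi(v)$ by $\xi(v)\zeta((1+t)v)$. As $1+t$ is invertible, we may assume that $\xi=1$.

For $g\in T$, the map $W(v)\mapsto W(gv)$ is a $*$-automorphism of a full matrix algebra. Since $T$ is cyclic, there is a unitary representation $\rho$ of $T$ with
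\begin{equation}\label{egorov}
\rho(g)W(v)\rho(g)^{-1}=W(gv)\;,
\end{equation}
and $U$ is a scalar multiple of $\rho(t)$.

\begin{lem}\label{lem character}
After twisting $\rho$ by a character of $T$, we have $\tr\rho(g)=\epsilon$ for all $g\neq1$.
\end{lem}
\begin{proof}
The trace of conjugation by $\rho(g)$ is $|\tr\rho(g)|^2$. By \eqref{egorov} it is also the number of fixed points of $g$ on $E$, which is $1$ if $g\neq1$. Hence the multiplicities $m_\chi$ of the characters of $T$ in $\rho$ satisfy
$$
\sum_\chi m_\chi=q,\qquad\sum_\chi m_\chi^2=\frac{q^2+|T|-1}{|T|}=q+\epsilon+1\;.
$$
It follows that $\sum_\chi(m_\chi-1)^2=1$ and $\sum_\chi(m_\chi-1)=\epsilon$. So one character has multiplicity $1+\epsilon$ and all others have multiplicity $1$. Twist $\rho$ so that the exceptional character is trivial.
\end{proof}

\subsection{A formula for traces}
The next lemma is the characteristic two analogue of the trace formula in \cite[\S2]{KRR}, which is based on \cite{Ke}.

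\begin{lem}\label{lem trace}
Let $v\in E$ be invertible, let $\nu=v\bar v$, and let $g,g'\in T$. If $gg'\neq1$ then
$$
\tr\{W(v)^{-1}\rho(g)W(v)\rho(g')\}=\epsilon\,\psi\Big(\nu\,\frac{(1+g)(1+g')}{1+gg'}\Big)\;.
$$
If $gg'=1$, the trace is $q$ for $g=1$ and zero otherwise.
\end{lem}
\begin{proof}
Put $y=(1+g)v$. By \eqref{weyl} and \eqref{egorov},
\begin{equation}\label{conj}
W(v)^{-1}\rho(g)W(v)\rho(g')=\beta(v,y)W(y)\rho(gg')\;.
\end{equation}
This settles the case $gg'=1$, since $\tr W(y)=0$ for $y\neq0$. Otherwise put $w=y/(1+gg')$. The same computation gives
$$
W(w)^{-1}\rho(gg')W(w)=\beta(w,y)W(y)\rho(gg')\;,
$$
and this operator has trace $\epsilon$ by Lemma~\ref{lem character}. So the trace of \eqref{conj} is $\epsilon\beta(v+w,y)$. Finally
$$
(v+w)\bar y=\nu\,\frac{g(1+g')(1+g^{-1})}{1+gg'}=\nu\,\frac{(1+g)(1+g')}{1+gg'}\;.
$$
This element is fixed by the involution, so it lies in $F$, and the formula follows from $\Tr c=1$.
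\end{proof}

\section{Proofs of the theorems}

\subsection{A bound for the matrix elements}
We first record the estimate on a single tensor factor. It is proved in Appendix~\ref{appendix}.

\begin{prop}\label{prop local}
In the notation of \S\ref{sec weil}, let $\Pi_\chi$ be the projection onto the subspace on which $\rho$ acts by the character $\chi$. If $v\in E$ is invertible, then for all $\chi,\chi'$,
$$
\|\Pi_\chi W(v)\Pi_{\chi'}\|\leq4q^{-1/2}\;.
$$
\end{prop}

We now restore the index $i$. Let $\tau=(t,\dots,t)\in T_1\times\dots\times T_r$, and let $R$ be the index of the subgroup generated by $\tau$. The component $v_i$ of a label $v$ is invertible exactly when $p_i\nmid v\bar v$. Set
$$
B:=4^rq_0^{3/2}R,\qquad\Delta(v):=\prod_{\substack{1\leq i\leq r\\ p_i\mid v\bar v}}q_i\;.
$$

\begin{lem}\label{lem global}
For any $h$, any unit eigenvectors $\varphi,\varphi'$ of $U$ and any $v\in V$,
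$$
|\ip{W(v)\varphi}{\varphi'}|\leq B\sqrt{\Delta(v)/D}\;.
$$
\end{lem}
\begin{proof}
For a character $\chi=(\chi_1,\dots,\chi_r)$ of $T_1\times\dots\times T_r$ put $\Pi_\chi=1\otimes\Pi_{\chi_1}\otimes\dots\otimes\Pi_{\chi_r}$. After absorbing a scalar into $U_0$, the operator $U$ acts on the range of $\Pi_\chi$ as $\chi(\tau)U_0$. So if $\Pi_\chi\varphi\neq0$, then $\chi(\tau)$ is one of at most $q_0$ numbers, each of which arises from at most $R$ characters. By Cauchy--Schwarz, $\sum_\chi\|\Pi_\chi\varphi\|\leq(q_0R)^{1/2}$, and likewise for $\varphi'$. Using Proposition~\ref{prop local} on the factors where $v_i$ is invertible, and the trivial bound on the others, we get
$$
|\ip{W(v)\varphi}{\varphi'}|\leq q_0R\prod_{p_i\nmid v\bar v}4q_i^{-1/2}
\leq4^rq_0R\,\Big(\frac{q_0\Delta(v)}D\Big)^{1/2}\;.\qedhere
$$
\end{proof}

\subsection{Typical fields}
From now on $n$ is large, $L=\log n$, and $h$ is uniformly distributed in $\{0,1\}^n$. Then $\eta$ is uniformly distributed too. The two quantities in Lemma~\ref{lem global} are usually small:

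\begin{prop}\label{prop B}
With probability $1-O(1/L)$ we have $r\leq L^2$ and $B\leq\exp(2L^{21})$.
\end{prop}

\begin{prop}\label{prop gcd}
With probability $1-O(1/n)$ the following holds for every $k\geq1$ and every $v\neq0$ such that $W(v)$ is $k$-local: each prime which divides both $f$ and $v\bar v$ has degree at most $kL^2$.
\end{prop}

We prove these in Section~\ref{sec arith}. Let $\Good$ be the set of fields for which both conclusions hold (for bounded $n$ we may take it to be empty). For $h\in\Good$, and $v$ as in Proposition~\ref{prop gcd}, we have
\begin{equation}\label{Delta bound}
\Delta(v)\leq2^{kL^4}\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main thm}]
Expand $O=\overline O+\sum_{v\neq0}o_vW(v)$. There are at most $4^k$ terms, all of them $k$-local, and $\sum|o_v|^2\leq\|O\|^2$. Hence $\sum|o_v|\leq2^k\|O\|$. By Lemma~\ref{lem global} and \eqref{Delta bound}, the left side of \eqref{main bound} is at most
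$$
2^{k+kL^4/2}B\,D^{-1/2}\|O\|\leq K^kD^{-1/2}\|O\|\;.\qedhere
$$
\end{proof}

\subsection{Short windows}
For $S\subset\{1,\dots,r\}$ let $T_S=\prod_{i\in S}T_i$, and let $m_S$ be the order of the image of $\tau$ in $T_S$. This image generates a subgroup of index at most $R$, so
\begin{equation}\label{period}
m_S\geq\frac{|T_S|}R\;,\qquad |T_S|\geq\Big(\frac34\Big)^r\prod_{i\in S}q_i\;.
\end{equation}
We write $S(v)$ for the set of $i\geq 1$ such that $v_i$ is invertible. Note that $\prod_{i\in S(v)}q_i=D/(q_0\Delta(v))$.

\begin{proof}[Proof of Theorem~\ref{thm windows}]
We claim that for any $w\in V$ and any integer $s\neq0$,
\begin{equation}\label{trace bound}
|\tr\{W(w)U^s\}|\leq B|s|\;.
\end{equation}
The square of the left side is the trace of conjugation by $W(w)U^s$, so it is at most the number of fixed points of $t^s$ on $V$. That number is at most $q_0^2\prod_{i\in S}q_i^2$, where $S$ is the set of $i$ with $t^s=1$ in $T_i$. Since $m_S$ divides $s$, \eqref{trace bound} follows from \eqref{period}.

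Let $v$ be the label of $W$. Let $\mu$ be the probability measure on $(\R/\Z)^2$ which puts mass $|\ip{W\varphi_i}{\varphi_j}|^2/D$ at $(\theta_i,\theta_j)$. Its Fourier coefficients are
$$
\widehat\mu(s,s')=\frac1D\tr\{U^{s'}WU^sW^*\}\;,
$$
and the operator in braces is $W(t^{s'}v+t^{s+s'}v)U^{s+s'}$ up to a phase.

Let $N=\lfloor\sqrt D\rfloor$ and $0<\max(|s|,|s'|)\leq N$. If $s+s'\neq0$, then $|\widehat\mu(s,s')|\leq2NB/D$ by \eqref{trace bound}. If $s+s'=0$, the trace vanishes unless $t^{s'}v=v$. This would force $m_{S(v)}$ to divide $s'$, which is impossible since $m_{S(v)}\geq D/(B\Delta(v))>N$ by \eqref{period} and \eqref{Delta bound}.

By the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT},
$$
\big|\mu(I\times I')-|I||I'|\big|\ll\frac1N+\sum_{0<\max(|s|,|s'|)\leq N}\frac{|\widehat\mu(s,s')|}{(1+|s|)(1+|s'|)}\;.
$$
The right side is $O(n^2BD^{-1/2})$, which gives the second assertion. The first follows in the same way from \eqref{trace bound} with $w=0$.
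\end{proof}

\subsection{Large subsystems}

\begin{proof}[Proof of Theorem~\ref{thm entropy}]
Let $V_k$ be the set of labels supported on the sites $1,\dots,k$. By \eqref{local labels} it is the span of $t^{1-k},\dots,t^k$. For each $i\geq 1$ choose $\lambda_i\in\overline{\FF}_2$ with $p_i(\lambda_i+\lambda_i^{-1})=0$. If $p_i\mid v\bar v$, then $v$ vanishes at $\lambda_i$ or at $\lambda_i^{-1}$. The minimal polynomials of $\lambda_i^{\pm1}$ have degree at least $\deg p_i$, and they are distinct for distinct $i$.

So for a given set $S$, the number of nonzero $v\in V_k$ with $p_i\mid v\bar v$ for all $i\in S$ is at most $2^{|S|}4^k/\prod_{i\in S}q_i$. Summing over $S$ gives $\sum_{0\neq v\in V_k}\Delta(v)\leq3^r4^k$. By Lemma~\ref{lem global},
$$
\sum_{0\neq v\in V_k}|\ip{W(v)\varphi}{\varphi'}|^2\leq3^rB^2\,\frac{4^k}D\;.
$$
For $h\in\Good$ we have $1+3^rB^2\leq K$, so the first assertion follows by Cauchy--Schwarz. If $\sigma$ is the reduced density matrix of $\varphi$ on the first $k$ sites, then
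$$
\tr\sigma^2=2^{-k}\sum_{v\in V_k}|\ip{W(v)\varphi}{\varphi}|^2\leq2^{-k}+3^rB^22^{k-n}\leq K2^{-\min(k,n-k)}\;.
$$
The second assertion follows, as $-\tr(\sigma\log\sigma)\geq-\log\tr\sigma^2$.
\end{proof}

\subsection{Arbitrary initial states}
Here we use the fourth moment argument of \cite{KR2}.

\begin{proof}[Proof of Theorem~\ref{thm relax}]
Let $v\neq0$, $S=S(v)$ and $m=m_S$. We will show that for every unit vector $\varphi$,
\begin{equation}\label{block}
\frac1m\sum_{s=1}^m|\ip{W(v)U^s\varphi}{U^s\varphi}|\leq B\Delta(v)^{1/2}D^{-1/4}\;.
\end{equation}
Applying this to $\varphi,U^m\varphi,U^{2m}\varphi,\dots$ gives the same bound for the long time average. The theorem then follows on expanding $O$ as in the proof of Theorem~\ref{main thm}.

For suitable phases $a_s$, the sum in \eqref{block} is $\ip{Y\varphi}{\varphi}$, where $Y=\sum_{s=1}^ma_sU^{-s}W(v)U^s$. Now
$$
\|Y\|^4\leq\tr\{(Y^*Y)^2\}\leq D\cdot\#\{(g_1,\dots,g_4)\in T_S^4:g_1+g_2+g_3+g_4=0\}\;,
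$$
because $v_i$ is invertible for $i\in S$, and the elements $t^{-s}$, $1\leq s\leq m$, are distinct in $T_S$.

Consider this equation in a single group $T_i$. If $g_1=g_2$ then $g_3=g_4$. Otherwise $u=g_1+g_2=g_3+g_4$ is invertible and $g_1g_2=u/\bar u=g_3g_4$. Then $\{g_1,g_2\}=\{g_3,g_4\}$; in the split case we see this from the first coordinate, which determines an element of $T_i$. So there are at most $3|T_i|^2$ solutions in $T_i$, and at most $3^r|T_S|^2$ in $T_S$. By \eqref{period},
$$
\frac{\|Y\|}m\leq3^{r/4}R\,\frac{D^{1/4}}{|T_S|^{1/2}}\leq B\Delta(v)^{1/2}D^{-1/4}\;.\qedhere
$$
\end{proof}

\section{The factorization of $f$}\label{sec arith}

It remains to prove Propositions~\ref{prop B} and \ref{prop gcd}. We write $\PP$ for probability when $f=P_n$ and $\eta$ is uniform. We write $\PP_0$ and $\EE_0$ for probability and expectation when $f$ is uniform among the $2^n$ polynomials of degree $n$. Let $\omega(f)$ be the number of distinct primes dividing $f$. We will repeatedly use the bounds
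\begin{equation}\label{basic}
\PP_0(d\mid f)\leq\frac1{|d|}\;,\qquad\sum_{\deg p=m}\frac1{|p|}\leq\frac1m\;.
\end{equation}

\subsection{Counting the fields with a given polynomial}
Let $M(f)$ be the number of $\eta\in\FF_2^n$ with $P_n=f$. For any set $\mathcal B$ of polynomials we then have $\PP(\mathcal B)=\EE_0[M\mathbf 1_{\mathcal B}]$. The following lemma is essentially known from the theory of continued fractions over $\FF_2$ \cite{BS, MS, CM, Bl}. We include a proof.

\begin{lem}\label{lem mult}
For a prime $p\mid f$ put $m_p(f)=2$ if $p^2\mid f$. Otherwise let $m_p(f)$ be the number of solutions $g\bmod p$ of
\begin{equation}\label{congruence}
g^2+(x^2+x)f'g+1\equiv0\pmod p\;.
\end{equation}
Then $M(f)\leq\prod_{p\mid f}m_p(f)\leq2^{\omega(f)}$.
\end{lem}
\begin{proof}
The expression $(x^2+x)(fg)'+f^2+fg+g^2$ is unchanged when $(f,g)$ is replaced by $((x+\eta)f+g,f)$ with $\eta\in\FF_2$, because $(x+\eta)^2+(x+\eta)=x^2+x$. By \eqref{recursion}, the pair $(f,g)=(P_n,P_{n-1})$ therefore satisfies
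\begin{equation}\label{riccati}
(x^2+x)(fg)'+f^2+fg+g^2=1\;.
\end{equation}
This pair determines $\eta$, so it suffices to count the solutions $g$ of \eqref{riccati} with $\deg g<n$. Each is determined by its residues modulo the prime powers $p^e$ exactly dividing $f$, and each satisfies \eqref{congruence}. It remains to show that there are at most two possible residues modulo $p^e$.

If $g_1,g_2$ are solutions, then $u=(g_1+g_2)/f$ satisfies
$$
(x^2+x)u'+u+u^2=0\;.
$$
If $u$ has a pole of order $j\geq1$ at $p$, then $2j\leq j+1$, so $j=1$. Write the polar part as $b/p$. The terms of order two give $b\equiv(x^2+x)p'\pmod p$. So there are at most two possibilities for the polar part of $u$ at $p$, counting zero, and hence at most two for $g_1+g_2\bmod p^e$.
\end{proof}

By \eqref{basic}, for $z\geq1$ we have
\begin{equation}\label{omega moment}
\EE_0\,z^{\omega(f)}\leq\prod_{\deg p\leq n}\Big(1+\frac{z-1}{|p|}\Big)\leq(en)^{z-1}\;.
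\end{equation}
Taking $z=4$ and using Cauchy--Schwarz, we get the crude comparison
\begin{equation}\label{crude}
\PP(\mathcal B)\leq(en)^{3/2}\,\PP_0(\mathcal B)^{1/2}\;.
\end{equation}

\subsection{Rare events}
For a prime $p$ of degree at least $2$, let $\iota(p)$ be the index of the subgroup generated by $t$ in the group $T$ attached to $p$ in \S\ref{sec weil}.

\begin{lem}\label{lem rare}
With $\PP$-probability $1-O(1/n)$ we have
\begin{equation}\label{regular}
\omega(f)\leq L^2,\qquad\deg f_0\leq L^2,
\end{equation}
and $\iota(p_i)\leq\exp(L^3)$ for $1\leq i\leq r$.
\end{lem}
\begin{proof}
By \eqref{crude} it is enough to show that each condition fails with $\PP_0$-probability $O(n^{-5})$. For the first, use \eqref{omega moment} with $z=2$. If the second fails, then $d^2\mid f$ for some $d$ of degree at least $(L^2-2)/3$. By \eqref{basic} this has probability $O(2^{-L^2/3})$.

For the third, let $p$ have degree $m$ with $2\leq m\leq n$, and let $p(\lambda+\lambda^{-1})=0$. Then $\lambda$ determines $p$, and it generates a subgroup of index $\iota(p)$ in the group of $N$-th roots of unity, where $N=2^m\pm1$. The proportion of elements of a cyclic group of order $N$ which generate a subgroup of index exceeding $\exp(L^3)$ is at most
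$$
\sum_{\substack{j\mid N\\ j>\exp(L^3)}}\frac1j\leq e^{-L^2}\sum_{j\mid N}j^{1/L-1}
\leq e^{-L^2}\exp\Big(2\sum_{\ell\mid N}\ell^{1/L-1}\Big),
$$
where $\ell$ runs over the rational primes dividing $N$. There are at most $n$ of these, so the last sum is at most $\sum_{j\leq n}j^{1/L-1}\leq e(1+L)$. Hence the sum of $1/|p|$ over the primes of degree at most $n$ with $\iota(p)>\exp(L^3)$ is at most $n^{O(1)}e^{-L^2}$. Now apply \eqref{basic}.
\end{proof}

\subsection{Common divisors of the degrees}
Set
$$
G(f):=\sum_{\{p,\tilde p\}}\gcd(\deg p,\deg\tilde p)\;,
$$
the sum being over unordered pairs of distinct primes dividing $f$. By \eqref{basic},
\begin{equation}\label{mean G}
\EE_0\,G\leq\sum_{i,j\leq n}\frac{\gcd(i,j)}{ij}\leq\sum_{m\leq n}m\Big(\frac{1+L}m\Big)^2\leq(1+L)^3\;.
\end{equation}
The comparison \eqref{crude} is too weak to transfer this to $\PP$, and we make use of the congruence \eqref{congruence}.

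We need the prime polynomial theorem in arithmetic progressions, which follows from Weil's Riemann Hypothesis for curves (see \cite[Theorem 4.8]{Ro} and its proof). It states that the number of primes of degree $m$ in a reduced residue class modulo $a$ is
\begin{equation}\label{pnt}
\frac{2^m}{m\,\Phi(a)}+O\big((1+\deg a)2^{m/2}\big)\;,
\end{equation}
where $\Phi(a)$ is the number of reduced classes and the implied constant is absolute.

\begin{lem}\label{lem G}
We have $\PP(G>L^{21})\ll1/L$.
\end{lem}
\begin{proof}
Let $\mathcal B$ be the set of $f$ of degree $n$ which satisfy \eqref{regular} and $G(f)>L^{21}$. By Lemma~\ref{lem rare} it suffices to bound $\PP(\mathcal B)$.

Put $y=n/(10L^4)$. Let $a(f)$ be the product of those $p_i$ whose degree is at most $y$, and let $w(f)=2^{\omega(f)-\omega(a(f))}$. By Lemma~\ref{lem mult},
$$
M(f)\leq w(f)\prod_{p\mid a(f)}m_p(f)\;.
$$

For a polynomial $b$ of degree $n-m$, with $m\geq n/(2L^2)$, let $\mathcal P(b)$ be the set of primes of degree $m$ not dividing $b$. Then $|\mathcal P(b)|\gg2^m/m$. By \eqref{regular}, each $f\in\mathcal B$ can be written as $\varpi b$ with $\varpi\in\mathcal P(b)$, in at least one and at most $L^2$ ways. Whether $\varpi b$ lies in $\mathcal B$ does not depend on the choice of $\varpi\in\mathcal P(b)$. Neither do $a=a(\varpi b)$ and $w(\varpi b)$, since $m>y$.

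Fix $b$ for which these polynomials $\varpi b$ lie in $\mathcal B$. Then
$$
\deg a\leq yL^2\leq m/5\;.
$$
For $p\mid a$ and $f=\varpi b$, the congruence \eqref{congruence} reads
$$
g+g^{-1}\equiv(x^2+x)\,b'\,\varpi\pmod p\;.
$$
Here $(x^2+x)b'$ is invertible modulo $p$, because $\deg p\geq2$ and $p$ divides $b$ exactly once. Each nonzero $g$ thus solves the congruence for at most one class $\varpi\bmod p$, so the number of solutions is at most $1$ on average over the nonzero classes. By the Chinese Remainder Theorem, $\prod_{p\mid a}m_p(\varpi b)$ is a function of $\varpi\bmod a$ whose average over the reduced classes is at most $1$. By \eqref{pnt}, each of these classes contains $\ll2^m/(m\Phi(a))$ primes of degree $m$. Therefore
$$
\sum_{\varpi\in\mathcal P(b)}M(\varpi b)\ll\sum_{\varpi\in\mathcal P(b)}w(\varpi b)\;.
$$
Summing over $b$ gives
\begin{equation}\label{refined}
\PP(\mathcal B)\ll L^2\,\EE_0[w\mathbf 1_{\mathcal B}]\leq L^2\,(\EE_0\,w^2)^{1/2}\,\PP_0(\mathcal B)^{1/2}\;.
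\end{equation}

Put $d_p=p^2$ if $2\leq\deg p\leq y$, and $d_p=p$ otherwise. Then $w(f)^2=\prod_p(1+3\cdot\mathbf 1_{d_p\mid f})$, so by \eqref{basic},
$$
\EE_0\,w^2\leq\prod_{\deg p\leq n}\Big(1+\frac3{|d_p|}\Big)\ll\Big(\frac ny\Big)^3\ll L^{12}\;.
$$
By \eqref{mean G} we have $\PP_0(\mathcal B)\ll L^{-18}$. So \eqref{refined} is $\ll L^{2+6-9}=1/L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop B}]
We may assume the conclusions of Lemma~\ref{lem rare}, and that $G(f)\leq L^{21}$. In particular $r\leq L^2$ and $q_0\leq2^{L^2}$.

The order of $t$ in $T_i$ is $e_i=|T_i|/\iota(p_i)$, and it divides $4^{\deg p_i}-1$. Hence $\gcd(e_i,e_j)\leq4^{\gcd(\deg p_i,\deg p_j)}$. The order of $\tau$ is
$$
\operatorname{lcm}(e_1,\dots,e_r)\geq\frac{\prod_ie_i}{\prod_{i<j}\gcd(e_i,e_j)}\geq4^{-G(f)}\prod_ie_i\;.
$$
Thus $R\leq4^{G(f)}\prod_i\iota(p_i)\leq4^{L^{21}}\exp(L^5)$, and $B\leq\exp(2L^{21})$ for large $n$.
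\end{proof}

\subsection{Local observables}

\begin{proof}[Proof of Proposition~\ref{prop gcd}]
We may assume that $kL^2<n$. Put $s=\lceil kL^2/5\rceil$. Fix a $k$-local Pauli string with label $v\neq0$. Its support has diameter at most $n/2$, so it avoids either the first $s$ sites or the last $s$ sites.

For $p\mid f$, the condition $p\mid v\bar v$ says that $v$ does not generate the module $V/pV$. This condition, the polynomial $f$, and the distribution of $h$ are all unchanged by reflecting the chain. So we may assume that the string avoids the last $s$ sites.

Condition on $\eta_1,\dots,\eta_{n-s}$. Then \eqref{local labels} represents $v$ by a fixed nonzero element of $\Lambda$. So $v\bar v$ is a fixed nonzero polynomial in $x$ of degree less than $2n$, and it has fewer than $2n$ prime factors. Let $p$ be one of them, with $\deg p>kL^2\geq2s$. We claim that $p\mid f$ for at most one of the $2^s$ choices of $\eta_{n-s+1},\dots,\eta_n$.

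Indeed, expanding the determinant gives
$$
f=Q_1P_{n-s}+Q_2P_{n-s-1}\;,
$$
where $Q_1$ and $Q_2$ are the continuants of $(\eta_n,\dots,\eta_{n-s+1})$ and $(\eta_n,\dots,\eta_{n-s+2})$. They are coprime, of degrees $s$ and $s-1$, and they determine $\eta_{n-s+1},\dots,\eta_n$. Suppose that two different choices, with continuants $Q_1,Q_2$ and $\widetilde Q_1,\widetilde Q_2$, both give $p\mid f$. Since $P_{n-s}$ and $P_{n-s-1}$ are coprime, $p$ divides $Q_1\widetilde Q_2+Q_2\widetilde Q_1$. But this is a nonzero polynomial of degree less than $2s$, a contradiction.

So the conclusion fails for the given string with probability at most $2n\cdot2^{-s}$. There are at most $(4n)^k$ strings which are $k$-local, and
$$
\sum_{k\geq1}(4n)^k\cdot2n\cdot2^{-kL^2/5}=O(1/n)\;.\qedhere
$$
\end{proof}

\appendix
\section{A bound for a double character sum}\label{appendix}

In this appendix we prove Proposition~\ref{prop local}. Estimates of this kind for a single cyclic group are not new: see \cite{GH, KRR} for diagonal elements in odd characteristic, and \cite{IL, Ts} for circuits of qubits. We need all pairs of characters in both the split and the inert case, so we give a proof which treats them together.

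The only input is Weil's bound \cite{We}: if $\xi,\xi'$ are multiplicative characters of a finite field with $Q$ elements, and $\Psi$ is a nontrivial additive character, then
\begin{equation}\label{weil}
\Big|\sum_{u\neq0,-1}\xi(u)\xi'(u+1)\Psi(u)\Big|\leq2\sqrt Q\;.
\end{equation}

\subsection{The squared norm as a character sum}
We use the notation of \S\ref{sec weil}, and put $\nu=v\bar v\in F^\times$. Since $\Pi_\chi=|T|^{-1}\sum_g\overline\chi(g)\rho(g)$, Lemma~\ref{lem trace} gives
\begin{equation}\label{HS}
\|\Pi_\chi W(v)\Pi_{\chi'}\|^2\leq\tr\{W(v)^{-1}\Pi_\chi W(v)\Pi_{\chi'}\}=\frac{q+\epsilon\Sigma}{|T|^2}\;,
\end{equation}
where
$$
\Sigma=\sum_{\substack{g,g'\in T\\ gg'\neq1}}\overline\chi(g)\overline{\chi'}(g')\,\psi\Big(\nu\,\frac{(1+g)(1+g')}{1+gg'}\Big)\;.
$$
At most $2q$ of the terms have $g=1$ or $g'=1$.

\subsection{A change of variables}
In the remaining terms put $u=(1+g)/(1+gg')\in E$. Then
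$$
\bar u=g'u,\qquad u+1=\frac{g(1+g')}{1+gg'},\qquad\bar u+1=\frac{1+g'}{1+gg'}\;.
$$
So $u$ and $u+1$ are invertible, and
\begin{equation}\label{change}
g=\frac{u+1}{\bar u+1},\qquad g'=\frac{\bar u}u,\qquad\frac{(1+g)(1+g')}{1+gg'}=\Tr u\neq0\;.
\end{equation}
Conversely, suppose that $u$, $u+1$ and $\Tr u$ are invertible, and define $g,g'\in T$ by \eqref{change}. Then
$$
1+g=\frac{\Tr u}{\bar u+1},\qquad1+g'=\frac{\Tr u}u,\qquad1+gg'=\frac{\Tr u}{u(\bar u+1)}
$$
are invertible, and $(1+g)/(1+gg')=u$. So the change of variables is a bijection.

The elements with $\Tr u=0$ are those of $F$, and including them adds fewer than $q$ terms. Hence $|\Sigma|\leq|\Sigma_E|+3q$, where
$$
\Sigma_E=\sum_{u,\,u+1\in E^\times}\overline\chi\Big(\frac{u+1}{\bar u+1}\Big)\overline{\chi'}\Big(\frac{\bar u}u\Big)\psi(\nu\Tr u)\;.
$$

In the inert case $\Sigma_E$ is a sum of the form \eqref{weil} over the field $E$, which has $q^2$ elements, so $|\Sigma_E|\leq2q$. In the split case we have $u=(u_1,u_2)$, $\bar u=(u_2,u_1)$ and $\Tr u=u_1+u_2$. Then $\Sigma_E$ is a product of two sums of the form \eqref{weil} over $F$, so $|\Sigma_E|\leq4q$.

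In either case $|\Sigma|\leq7q$. As $q\geq4$, the right side of \eqref{HS} is at most $8q/(q-1)^2\leq16/q$. This proves Proposition~\ref{prop local}. \qed

\end{document}
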